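\documentclass{llncs}

\usepackage{amssymb,amsmath,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\dia}{\overline{2P_1+P_2}}
\newcounter{ctrclaim}
\newcommand{\clm}[1]{\medskip\refstepcounter{ctrclaim}\noindent{\em Claim \thectrclaim. #1}\\}
\title{Well-Quasi-Ordering (Diamond, $P_2+P_3$)-Free Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Dabrowski, Lozin and Paulusma proved that the graphs with no induced diamond and no induced $P_2+P_3$ are well-quasi-ordered by the labelled induced subgraph relation. Their proof is a case analysis around induced copies of $K_5$, $C_5$ and~$C_4$, which reduces the problem to several earlier well-quasi-ordering theorems. We give a short proof that uses a single graph operation and assumes only Higman's Lemma and Ramsey's Theorem. The main new step is to replace both cycles by a large induced biclique, which partitions the graph into three independent sets. The proof also shows that the class has bounded linear clique-width.
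\end{abstract}

\section{Introduction}\label{s-intro}

The induced subgraph relation does not well-quasi-order all graphs, since no cycle is an induced subgraph of a longer one. One therefore asks which hereditary classes it does well-quasi-order. A stronger and more robust requirement is that the class stays well-quasi-ordered when its vertices receive labels from an arbitrary well-quasi-order. This requirement is closely tied to clique-width: Duron, M\"ahlmann and Toru\'nczyk~\cite{DMT26} recently showed that every hereditary class satisfying it has bounded clique-width, as conjectured by Daligault, Rao and Thomass\'e~\cite{DRT10}.

Korpelainen and Lozin~\cite{KL11} began the systematic study of well-quasi-ordering for {\em bigenic} classes, that is, classes with two forbidden induced subgraphs. Atminas and Lozin~\cite{AL15} and Dabrowski, Lozin and Paulusma~\cite{DLP16,DLP20} continued it. The main theorem of~\cite{DLP16} states that the class of $(\dia,P_2+P_3)$-free graphs is well-quasi-ordered by the labelled induced subgraph relation. Here $\dia$ is the {\em diamond}, the graph $K_4$ with one edge removed. (That paper also gives short antichain constructions for two other classes, which we do not revisit.)

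The only proof of this theorem that we know of is the original one, which builds on a clique-width bound of Dabrowski, Huang and Paulusma~\cite{DHP}. It treats in turn graphs with a~$K_5$ (four cases), graphs with an induced~$C_5$ (seven claims, then seven cases) and graphs with an induced~$C_4$ (nine claims). It relies on four earlier theorems about labelled induced subgraphs, which concern $P_6$-free bipartite graphs, $(P_k,K_\ell,K_{m,m})$-free graphs, the reduction to prime graphs (all from~\cite{AL15}) and classes of bounded uniformicity~\cite{KL11}. To apply these, it shows that three graph operations preserve labelled well-quasi-ordering and bounded uniformicity.

\subsection*{Our Results}

We reprove the theorem in full (Theorem~\ref{t-main}) without assuming any of these results. We use one operation, the $k$-sum, and Higman's Lemma shows at once that it preserves labelled well-quasi-ordering (Section~\ref{s-sum}). In Section~\ref{s-main} we build every $(\dia,P_2+P_3)$-free graph from single vertices in a bounded number of rounds of this operation.

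The main saving comes from starting with a large induced biclique instead of a short cycle. An extremal choice inside the biclique gives a partition of the whole graph into three independent sets. After a few deletions, what remains is one bipartite graph together with pieces of at most three vertices, joined in a uniform way. This takes four short claims, and it does not matter whether the graph contains a~$C_5$. Graphs with neither a large biclique nor a~$K_5$ are, by Ramsey's Theorem, disjoint unions of cliques apart from a bounded number of vertices. In Section~\ref{s-con} we observe that the same proof bounds the linear clique-width of the class, and so also reproves the clique-width bound of~\cite{DHP}. Ideas taken from earlier work are credited where they are used.

\section{Preliminaries}\label{s-prelim}

Graphs are finite and simple. We write $P_r$, $C_r$ and~$K_r$ for the $r$-vertex path, cycle and complete graph, and $K_{r,s}$ for the {\em biclique} with sides of sizes $r$ and~$s$. A {\em star} is a graph~$K_{1,s}$. We use $G+H$ for the disjoint union, $\overline{G}$ for the complement and $G[X]$ for the subgraph induced by~$X$, and we put $G\setminus X=G[V(G)\setminus X]$. A graph is {\em $(H_1,\ldots,H_p)$-free} if none of its induced subgraphs is isomorphic to any~$H_i$. The $P_3$-free graphs are exactly the disjoint unions of complete graphs.

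The set of neighbours of a vertex~$v$ is~$N(v)$, and for a set of vertices~$I$ we put $N_I(v)=N(v)\cap I$. A {\em twin set} is a set of vertices~$v$ that all have the same neighbourhood~$N(v)$. In particular, a single vertex forms a twin set.

Most of our uses of the two forbidden graphs go through the following lemma.

\begin{lemma}\label{l-nbr}
Let $G$ be a $(\dia,P_2+P_3)$-free graph, let $I$ be an independent set in~$G$ and let $x,y\in V(G)$.
\begin{enumerate}[(i)]
\item If $xy\in E(G)$, then $|N_I(x)\cap N_I(y)|\le 1$.
\item If $xy\notin E(G)$ and $N_I(x)\setminus N_I(y)\neq\emptyset$, then $|N_I(y)\setminus N_I(x)|\le 1$.
\item If $xy\notin E(G)$ and $|N_I(x)|\le |N_I(y)|$, then $|N_I(x)\setminus N_I(y)|\le 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In~(i), two common neighbours in~$I$ would form a diamond with $x$ and~$y$. In~(ii), one vertex of $N_I(x)\setminus N_I(y)$ and two of $N_I(y)\setminus N_I(x)$ would form an induced $P_2+P_3$ with $x$ and~$y$. If~(iii) failed, both set differences would have at least two elements, contrary to~(ii).\qed
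\end{proof}

A quasi-order $(W,\le)$ is a {\em well-quasi-order} if every infinite sequence $w_1,w_2,\ldots$ in~$W$ has indices $i<j$ with $w_i\le w_j$. The next two classical results are the only ones that we use without proof.

\begin{lemma}[Higman's Lemma~\cite{Higman}]\label{l-higman}
Let $(W,\le)$ be a well-quasi-order. For finite sequences over~$W$, put $(u_1,\ldots,u_m)\le^*(w_1,\ldots,w_n)$ if there are indices $i_1<\cdots<i_m$ with $u_j\le w_{i_j}$ for all~$j$. Then $\le^*$ is a well-quasi-order.
\end{lemma}

\begin{lemma}[Ramsey's Theorem~\cite{Ramsey}]\label{l-ramsey}
For all positive integers $c$ and~$r$ there is an integer~$R_c(r)$ with the following property. Whenever the pairs of a set of size at least~$R_c(r)$ are coloured with $c$ colours, there are $r$ elements all of whose pairs have the same colour.
\end{lemma}

\subsection*{Labelled Induced Subgraphs}

Let $G$ and~$H$ be graphs with labellings $l_G:V(G)\to W$ and $l_H:V(H)\to W$, where $(W,\le)$ is a quasi-order. Then $G$ is a {\em labelled induced subgraph} of~$H$ if there is an isomorphism~$f$ from~$G$ to an induced subgraph of~$H$ with $l_G(v)\le l_H(f(v))$ for all $v\in V(G)$. We call~$f$ an {\em embedding}. A class is {\em well-quasi-ordered by the labelled induced subgraph relation}, or {\em lwqo} for short, if for every well-quasi-order~$W$ this relation is a well-quasi-order on the $W$-labelled graphs of the class. It is immediate that $\{K_1\}$ is lwqo, and that subclasses and finite unions of lwqo classes are lwqo.

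\section{A Permitted Graph Operation}\label{s-sum}

\begin{definition}
A graph~$G$ is a {\em $k$-sum} of $G[X_1],\ldots,G[X_n]$ if the sets $X_1,\ldots,X_n$, called {\em blocks}, partition~$V(G)$, and there are a colouring $c:V(G)\to\{1,\ldots,k\}$ and a {\em rule} $F\subseteq\{1,\ldots,k\}^2$ such that, whenever $u\in X_i$, $v\in X_j$ and $i<j$,
\[
uv\in E(G)\quad\Longleftrightarrow\quad (c(u),c(v))\in F.
\]
\end{definition}

The number of blocks is not restricted, empty blocks are ignored, and the colouring need not be proper. For example, a disjoint union is a $1$-sum.

This operation is a common form of several known constructions. The $k$-letter graphs of Petkov\v{s}ek~\cite{Pe02} are the $k$-sums of single vertices, the $k$-uniform graphs of~\cite{KL11} are $k$-sums of graphs on at most~$k$ vertices, and the partitions into slices of~\cite{DLP20} are $3$-sums. The next lemma is proved by the argument used in those papers.

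\begin{lemma}\label{l-sum}
If a class~$\cal X$ is lwqo, then for every fixed~$k$ so is the class of $k$-sums of graphs from~$\cal X$.
\end{lemma}

\begin{proof}
Take an infinite sequence of such sums, labelled from a well-quasi-order~$W$. There are finitely many rules, so we may assume that all the sums use the same one. Extend the label of each vertex by its colour, with labels of different colours being incomparable. The extended labels form a well-quasi-order, so the blocks with these labels are well-quasi-ordered. By Lemma~\ref{l-higman}, the blocks of some graph in the sequence embed, in order, into distinct blocks of a later graph. The union of these embeddings preserves colours and the order of the blocks. It therefore preserves adjacency and non-adjacency between blocks, and so it is an embedding.\qed
\end{proof}

Call a graph {\em basic} if it is complete, edgeless or a star. Every basic graph is a $2$-sum of single vertices, so the class of basic graphs is lwqo. Lemma~\ref{l-sum} also lets us delete a bounded number of vertices, or even of twin sets.

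\begin{corollary}\label{c-del}
If a class~$\cal X$ is lwqo, then for every fixed~$m$ so is the class of graphs~$G$ that have (possibly empty) twin sets $D_1,\ldots,D_m$ with $G\setminus(D_1\cup\cdots\cup D_m)\in{\cal X}$.
\end{corollary}

\begin{proof}
Let each deleted vertex be a block, and let all other vertices form one further block. Let the colour of a vertex record which sets~$D_i$ contain it and which contain a neighbour of it. A vertex is adjacent to $u\in D_i$ exactly when it has a neighbour in~$D_i$. Hence $G$ is a $4^m$-sum of graphs from ${\cal X}\cup\{K_1\}$.\qed
\end{proof}

\section{The Well-Quasi-Ordered Class}\label{s-main}

We deal with bipartite graphs, graphs containing a~$K_5$ and graphs containing an induced~$K_{12,12}$, and then finish with Ramsey's Theorem.

\subsection{Bipartite graphs}

The first lemma is a special case of a result in~\cite{AL15}; we prove it directly. Its first step is the canonical decomposition of bipartite graphs~\cite{FGV99}, and the structure obtained is the bipartite analogue of that of split matrogenic graphs~\cite{FH78,Ty84}.

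\begin{lemma}\label{l-bip}
The class of $(P_2+P_3)$-free bipartite graphs is lwqo.
\end{lemma}

\begin{proof}
Let $G$ be such a graph, with sides $A$ and~$B$. It has no diamond, so Lemma~\ref{l-nbr} applies. For $a\in A$ and $b\in B$, draw an arc $a\to b$ if $ab\in E(G)$ and an arc $b\to a$ otherwise. Order the strong components of this digraph so that all arcs between them point forwards. A vertex~$u$ is then adjacent to a vertex~$v$ of a later component exactly when $u\in A$ and $v\in B$. So $G$ is a $2$-sum with the strong components as blocks, and by Lemma~\ref{l-sum} we may assume that the digraph is strongly connected.

If $a\to b\to a'$, then $b\in N(a)\setminus N(a')$, so $|N(a')|\le|N(a)|$ by Lemma~\ref{l-nbr}(ii). By strong connectivity, all vertices of~$A$ have the same degree. Likewise, all vertices of~$B$ have the same degree.

Suppose that some $a\in A$ has two neighbours $b,b'$ and two non-neighbours $c,c'$ in~$B$. As $b$ and~$c$ have equal degrees, there is a vertex $a'\in N(c)\setminus N(b)$. By Lemma~\ref{l-nbr}(ii), $N(a)$ and~$N(a')$ differ only in $b$ and~$c$. Hence $a,a'\in N(b')\setminus N(c')$, contrary to Lemma~\ref{l-nbr}(iii).

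So either every vertex of~$A$ has at most one neighbour in~$B$, or every vertex of~$A$ has at most one non-neighbour in~$B$. In the first case $G$ is a disjoint union of stars and isolated vertices. In the second, form a block from each $b\in B$ and its non-neighbours in~$A$, and one more block from the rest of~$A$. These blocks are edgeless, and vertices in different blocks are adjacent exactly when they lie on opposite sides. In both cases $G$ is a $2$-sum of basic graphs, and Lemma~\ref{l-sum} applies.\qed
\end{proof}

\subsection{Graphs containing a $K_5$}

The first paragraph of the next proof follows~\cite{DHP,DLP16}.

\begin{lemma}\label{l-k5}
The class of $(\dia,P_2+P_3)$-free graphs containing a~$K_5$ is lwqo.
\end{lemma}

\begin{proof}
Let $X$ be a maximal clique of size at least~$5$ in such a graph~$G$. A vertex outside~$X$ has a non-neighbour in~$X$, so it has at most one neighbour in~$X$, as there is no diamond. Thus for any three vertices outside~$X$, some two vertices of~$X$ are adjacent to none of them. Hence $G\setminus X$ is $P_3$-free, and its components are complete.

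If $G\setminus X$ has no edges, form a block from each $x\in X$ and its neighbours outside~$X$, and one more block from the isolated vertices. Vertices in different blocks are adjacent exactly when both lie in~$X$, so $G$ is a $2$-sum of basic graphs.

Otherwise, let $yz$ be an edge of $G\setminus X$ and let $C$ be the vertex set of its component. Delete the at most two vertices of~$X$ that are adjacent to $y$ or~$z$, and let $X'$ be the rest of~$X$. No vertex $x\in X'$ has a neighbour $p\notin X\cup C$, since otherwise $\{y,z,p,x,x'\}$ would induce a $P_2+P_3$ for any $x'\in X'\setminus\{x\}$. Take as blocks the sets $\{x\}\cup N_C(x)$ for $x\in X'$, the rest of~$C$, and the other components of $G\setminus X$. All blocks are cliques, and vertices in different blocks are adjacent exactly when both lie in~$X'$ or both lie in~$C$. So the remaining graph is a $3$-sum of basic graphs. Lemma~\ref{l-sum} and Corollary~\ref{c-del} complete the proof.\qed
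\end{proof}

\subsection{Graphs containing a $K_{12,12}$}

The following lemma replaces the analysis of both $C_5$ and~$C_4$ in~\cite{DLP16}. Claims~\ref{c-dom} and~\ref{c-match} adapt arguments from the $C_4$ case of that paper.

\begin{lemma}\label{l-biclique}
The class of $(\dia,P_2+P_3)$-free graphs containing an induced~$K_{12,12}$ is lwqo.
\end{lemma}

\begin{proof}
Let $S_0$ and~$T_0$ be the sides of an induced~$K_{12,12}$ in such a graph~$G$. Among the vertices with at least six neighbours in~$S_0$ (these include the vertices of~$T_0$), choose a vertex~$x$ with as few neighbours in~$S_0$ as possible, and put $S=N_{S_0}(x)$. Define $T\subseteq T_0$ in the same way. Thus $|S|,|T|\ge 6$. Let
\begin{align*}
A&=\{v\in V(G) : |T\setminus N(v)|\le 2\},\\
B&=\{v\in V(G) : |S\setminus N(v)|\le 2\},\\
M&=V(G)\setminus(A\cup B).
\end{align*}
Note that $S_0\subseteq A$ and $T_0\subseteq B$. The definitions are symmetric, so each claim below also holds with the roles of $A$ and~$B$ exchanged.

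\clm{\label{c-part}The sets $A$, $B$ and~$M$ are independent and pairwise disjoint.}
Any two vertices of~$B$ have at least $|S|-4\ge 2$ common neighbours in~$S$. So $B$ is independent by Lemma~\ref{l-nbr}(i), and likewise so is~$A$. Every vertex of~$A$ has a neighbour in $T\subseteq B$, and therefore lies outside~$B$.

Suppose that $y,z\in M$ are adjacent. If $S_0$ and~$T_0$ each contained two vertices adjacent to neither $y$ nor~$z$, we would have an induced $P_2+P_3$. So by symmetry we may assume that all but at most one vertex of~$S_0$ is adjacent to $y$ or~$z$, and that $y$ has at least six neighbours in~$S_0$. If $xy\notin E(G)$, then $|S\setminus N(y)|\le 1$ by the choice of~$x$ and Lemma~\ref{l-nbr}(iii), so $y\in B$. If $xy\in E(G)$, then $y$ has at most one neighbour in~$S$ by Lemma~\ref{l-nbr}(i), so $|S\setminus N(z)|\le 2$ and $z\in B$. Either way we have a contradiction.

\medskip
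\noindent
We classify the vertices of~$M$ by their numbers of neighbours on each side:
\[
M_A=\{w\in M: |N_A(w)|\ge 4\},\qquad M_B=\{w\in M: |N_B(w)|\ge 4\},
\]
and $L=M\setminus(M_A\cup M_B)$.

\clm{\label{c-heavy}All vertices of~$M_A$ have the same neighbours in~$B$.}
Let $w,w'\in M_A$. By Lemma~\ref{l-nbr}(iii), they have three common neighbours in~$A$. Suppose that $b\in B$ is adjacent to~$w$ but not to~$w'$. Since $b\in B$ and $w'\notin B$, the vertex~$b$ has more neighbours in~$S$ than $w'$ does, so $N_A(b)\setminus N_A(w')\ne\emptyset$. By Lemma~\ref{l-nbr}(ii), $b$ is adjacent to all but at most one vertex of~$N_A(w')$, and hence to two of the three common neighbours. This contradicts Lemma~\ref{l-nbr}(i) for the edge~$bw$.

\clm{\label{c-dom}If $w\in L$ is adjacent to $a\in A$, then every vertex of~$B$ is adjacent to $w$ or~$a$.}
Suppose that $b\in B$ is adjacent to neither. Then $b$ has at least four neighbours in $S\setminus\{a\}$, while $w$ has at most two. So $b$ has two neighbours $s,s'\in S\setminus\{a\}$ that are not adjacent to~$w$, and $\{w,a,s,b,s'\}$ induces a $P_2+P_3$, a contradiction.

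\medskip
\noindent
We now make the following deletions, in order. Each of Steps 2--4 is also carried out with $A$ and~$B$ exchanged.
\begin{enumerate}
\item Delete $M_A\cap M_B$. This is a twin set by Claims~\ref{c-part} and~\ref{c-heavy}.
\item Delete the vertices of~$B$ that have a neighbour in $M_A\setminus M_B$. There are at most three, by Claim~\ref{c-heavy} and the definition of~$M_B$.
\item If $L\neq\emptyset$, choose $w_0\in L$ for which $|N_A(w_0)|$ is largest in~$G$, and delete the at most three vertices of~$N_A(w_0)$. By Lemma~\ref{l-nbr}(iii), every vertex of~$L$ now has at most one neighbour left in~$A$.
\item If exactly one remaining vertex of~$A$ has a neighbour in~$L$, delete it.
\end{enumerate}
We have removed one twin set and at most $14$ further vertices, so by Corollary~\ref{c-del} it suffices to consider the resulting graph~$G'$. Let $A'$ and~$B'$ be what is left of $A$ and~$B$, and let $A_1\subseteq A'$ and $B_1\subseteq B'$ consist of the vertices with a neighbour in~$L$.

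\clm{\label{c-match}Each vertex of~$A_1$ has exactly one neighbour in~$L$, and all vertices of~$A_1$ have the same neighbours in $M\setminus L$.}
By Step~4 we have $|A_1|\ne 1$, so it is enough to check this for two distinct vertices $a,a'\in A_1$. By Step~3, the non-empty sets $N_L(a)$ and~$N_L(a')$ are disjoint. They are therefore contained in $N_M(a)\setminus N_M(a')$ and $N_M(a')\setminus N_M(a)$, respectively. By Lemma~\ref{l-nbr}(ii), each of these two differences has only one element. Both assertions follow.

\medskip
\noindent
For each $w\in L$, form a block from $w$ and its neighbours in~$G'$. By Claim~\ref{c-match}, these blocks partition $L\cup A_1\cup B_1$. By Step~3, each induces a connected graph on at most three vertices, which is basic. All other vertices of~$G'$ form one last block. This block induces a bipartite graph, as it is the union of
\[
(A'\setminus A_1)\cup(M_B\setminus M_A)\qquad\mbox{and}\qquad(B'\setminus B_1)\cup(M_A\setminus M_B),
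\]
and these two sets are independent by Claim~\ref{c-part} and Step~2.

It remains to describe the edges between blocks. No such edge has an end in~$L$, so each has an end in $A_1\cup B_1$. Let $U_A$ consist of~$B'$ and the vertices of $M\setminus L$ with a neighbour in~$A_1$, and define~$U_B$ symmetrically. By Claims~\ref{c-part}, \ref{c-dom} and~\ref{c-match}, a vertex of~$A_1$ is adjacent to a vertex~$v$ of another block exactly when $v\in U_A$. The same holds for $B_1$ and~$U_B$. Hence two vertices in different blocks are adjacent exactly when one is in~$A_1$ and the other in~$U_A$, or one is in~$B_1$ and the other in~$U_B$.

Colour each vertex by its membership of $A_1$, $B_1$, $U_A$ and~$U_B$. This exhibits $G'$ as a $16$-sum of basic graphs and one $(P_2+P_3)$-free bipartite graph. Lemmas~\ref{l-sum} and~\ref{l-bip} complete the proof.\qed
\end{proof}

\subsection{$(\dia,P_2+P_3)$-free graphs}

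\begin{theorem}[Dabrowski, Lozin and Paulusma~\cite{DLP16}]\label{t-main}
The labelled induced subgraph relation well-quasi-orders the class of $(\dia,P_2+P_3)$-free graphs.
\end{theorem}

\begin{proof}
By Lemmas~\ref{l-k5} and~\ref{l-biclique}, we need only consider graphs~$G$ in the class that are $(K_5,K_{12,12})$-free. Let $r=R_2(12)$. As $G$ is $K_5$-free, any $r$ of its vertices include an independent set of size~$12$. So $G$ does not contain $K_{r,r}$ even as a subgraph.

Let $Q_1,\ldots,Q_n$ be a maximal family of vertex-disjoint induced copies of~$P_3$ in~$G$, and number the vertices of each copy $1,2,3$. For $i<j$ there is an edge between $Q_i$ and~$Q_j$, because $G$ is $(P_2+P_3)$-free. Choose one, and give $\{i,j\}$ the colour $(p,q)$ if it joins vertex~$p$ of~$Q_i$ to vertex~$q$ of~$Q_j$. If all pairs among some $2r$ copies had the same colour $(p,q)$, then vertex~$p$ of each of the first~$r$ copies would be adjacent to vertex~$q$ of each of the last~$r$, giving a $K_{r,r}$ subgraph. Hence $n<R_9(2r)$.

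Deleting the $3n$ vertices of these copies leaves a $P_3$-free graph, which is a $1$-sum of basic graphs. The theorem now follows from Lemma~\ref{l-sum} and Corollary~\ref{c-del}.\qed
\end{proof}

\section{Consequences and Future Work}\label{s-con}

The {\em linear clique-width} of a graph is the least number of labels with which it can be built by a sequence of the following steps: add an isolated vertex with some label; add all edges between the vertices of two different labels; change one label into another. It is an upper bound on the clique-width, and its study on bigenic classes was proposed in~\cite{DLP16}.

\begin{corollary}
The class of $(\dia,P_2+P_3)$-free graphs has bounded linear clique-width.
\end{corollary}

\begin{proof}
All that Corollary~\ref{c-del} and Section~\ref{s-main} use about being lwqo is that it holds for~$\{K_1\}$ and passes to subclasses, finite unions and $k$-sums. So it suffices to show that a $k$-sum of graphs of linear clique-width at most~$t$ has linear clique-width at most $k(t+1)$.

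Build the blocks in order. Within the current block, follow its construction with $t$ labels, but split each label into $k$ labels according to colour. Reserve $k$ further labels, one per colour, for the vertices of earlier blocks. When the current block is complete, join it to the earlier blocks as the rule prescribes, and move its vertices to the reserved labels.\qed
\end{proof}

It is natural to ask whether this approach extends to the larger class of $(\overline{P_1+P_4},P_2+P_3)$-free graphs. Both well-quasi-orderability and boundedness of clique-width were left open for this class in~\cite{DLP16,DLP20}, and we are not aware of a solution. Parts (ii) and~(iii) of Lemma~\ref{l-nbr}, Lemma~\ref{l-bip} and the Ramsey argument use only $(P_2+P_3)$-freeness. What is missing is an analogue of Lemmas~\ref{l-k5} and~\ref{l-biclique}, in which the clique and the biclique may be taken to have any fixed size.

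\end{document}
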